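\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\sloppy

\title{Geodesic rigidity of convex domains and Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
The Kobayashi distance $d^K_M$ of a hyperbolic complex manifold $M$ is built from the holomorphic discs in $M$ (see \cite{kob}). A basic problem is to decide how much of the resulting metric geometry is needed to recover the complex structure. For strongly convex domains H.~Gaussier and H.~Seshadri \cite{gs} showed that the distance suffices: a distance preserving map is holomorphic or anti-holomorphic. In this paper we show that the distance itself can be discarded. The geodesics, regarded as unparametrized sets of points, already determine both the distance and, up to conjugation, the complex structure.

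A point $y$ of a metric space is \emph{between} $x$ and $z$ if $d(x,y)+d(y,z)=d(x,z)$. A map $f$ \emph{preserves betweenness} if $f(y)$ is then between $f(x)$ and $f(z)$. A \emph{geodesic} is the image of an isometric embedding of $\R$. All convex domains below are bounded. Such a domain is \emph{strictly convex} if its boundary contains no segment, and \emph{strongly convex} if it has a defining function with positive definite Hessian along the boundary. By a \emph{Teichm\"uller space} we mean one of finite positive dimension. Its Kobayashi distance is the Teichm\"uller distance \cite{roy}. The main result is:

\begin{theorem}\label{mai1}
Let $M$ be a $C^\infty$ strongly convex domain or a Teichm\"uller space, of complex dimension at least two. Let $\rho$ be a continuous pseudodistance on $M$ such that
$$\rho(x,y)+\rho(y,z)=\rho(x,z)$$
whenever $y$ is between $x$ and $z$ for $d^K_M$. Then $\rho=c\,d^K_M$ for a constant $c\ge0$.
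\end{theorem}

Thus a continuous map from $M$ to an arbitrary metric space which preserves betweenness multiplies all distances by one constant. This leads to a version of the theorem of \cite{gs} in which lengths play no role.

\begin{theorem}\label{mai2}
Let $\Omega_1\subset\C^{n_1}$, $n_1\ge2$, and $\Omega_2\subset\C^{n_2}$ be strongly convex domains, of class $C^\infty$ and $C^2$ respectively. A nonconstant continuous map $f:\Omega_1\to\Omega_2$ which preserves betweenness is an isometric embedding, and it is holomorphic or anti-holomorphic.
\end{theorem}

Both statements fail in dimension one, see Section \ref{disc}. For bijections we can dispense with all regularity, of the boundary as well as of the map.

\begin{theorem}\label{mai3}
Let each of $M,N$ be a strictly convex domain or a Teichm\"uller space. A bijection $f:M\to N$ which maps every geodesic onto a geodesic is biholomorphic or anti-biholomorphic.
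\end{theorem}

Here $f$ is not assumed to be continuous, or even measurable. Combined with Royden's theorem \cite{roy}, this shows that the only permutations of the Teichm\"uller space of a closed surface of genus at least two which preserve its geodesics are the extended mapping classes. Our last result covers all convex domains, in which geodesics need not be unique.

\begin{theorem}\label{mai4}
Let $f$ be a homeomorphism between two convex domains. If $f$ and $f^{-1}$ preserve betweenness, then $f$ is an isometry for the Kobayashi distances.
\end{theorem}

The theorem of \cite{gs} was extended to strictly convex domains and to Teichm\"uller spaces by S.~Antonakoudis \cite{ant}. Isometries of further domains are classified in \cite{cha,edi,hat}, and \cite{cha} surveys the subject. All these results assume that distances are preserved. Theorem \ref{mai4} weakens that assumption for every convex domain whose surjective isometries are known, for instance bounded symmetric domains \cite{hat} and the domain $|z_1|+|z_2|<1$ \cite{edi}. The closest predecessor of Theorem \ref{mai3} known to us is due to D.~Tan \cite{tan}. It treats totally geodesic homeomorphisms of a Teichm\"uller space which extend homeomorphically to the Gardiner--Masur boundary.

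Theorem \ref{mai1} solves the analogue of Hilbert's fourth problem in which straight lines are replaced by Kobayashi or Teichm\"uller geodesics. The original problem has an infinite-dimensional cone of solutions \cite{pog}, whereas here there is a single ray. When the competing distance is required to be Riemannian, such rigidity is known for symmetric spaces, the ball among them \cite{sin}, and for closed hyperbolic manifolds \cite{mat}. We know of no earlier result for arbitrary continuous distances on the spaces considered here. We do not know whether Theorem \ref{mai1} holds for all strictly convex domains.
\vspace{2mm}

The proof of Theorem \ref{mai1} takes place on the manifold of complex geodesics. The first variation of $\rho$ produces a closed $2$-form, with distribution coefficients, which is invariant under the geodesic flow. The Jacobi fields tangent to a complex geodesic behave like $e^{\pm2t}$, and we show that no pair of transverse Jacobi fields imitates them. This forces the $2$-form to split. Its tangential part is then constant, because the transverse distribution is not integrable. The use of such a $2$-form is classical in the inverse problem of the calculus of variations, see \cite{dou,alv}.

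The other theorems rest on a Schwarz lemma with the inequality reversed (Proposition \ref{schwarz}): an embedding of the disc which sends geodesics onto geodesics cannot decrease distances. We first prove that such an embedding is real analytic. We then complexify the geodesics of its image, and deduce from the uniqueness of complex geodesics that its inverse extends holomorphically along each of them. This step is modelled on the adapted complex structures of Lempert and Sz\H{o}ke \cite{ls}. Separate analyticity along geodesics was used for isometric discs in \cite{ant}.

Theorems \ref{mai1} and \ref{mai2} are proved in Section 4, and Theorems \ref{mai3} and \ref{mai4} in Section 5.
\vspace{2mm}

A word on terminology is needed. In \cite{gs} and \cite{ant} ``totally geodesic'' is a synonym of ``isometric''. In Section 3 we use the term in its projective sense, with no condition on how geodesics are parametrized.

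\section{Preliminaries}
We denote by $K_M$ the infinitesimal Kobayashi metric and by $\Delta$ the unit disc, with $d^K_\Delta(0,\tanh t)=|t|$. For $z,w\in\C^n$ we write $z\cdot w=\sum z_jw_j$. From now on $M$ and $N$ denote convex domains or Teichm\"uller spaces.

\subsection{Two models of the hyperbolic plane}\label{disc}
Let $D$ be the unit disc of $\R^2$. The map $\kappa(\zeta)=2\zeta/(1+|\zeta|^2)$ from $\Delta$ to $D$ sends the geodesics of $\Delta$ to the chords of $D$. Let $d_D$ be the distance for which $\kappa$ is an isometry.

The pull-back by $\kappa$ of the Euclidean distance shows that Theorem \ref{mai1} fails for $\Delta$. The composition of $\kappa$ with the inclusion of $D$ in the unit ball of $\C^2$ doubles distances, so Theorem \ref{mai2} fails too.

On $(-1,1)$ the map $\kappa$ agrees with the conformal map
\begin{equation}\label{slit}
k:\Delta\to\C\setminus\{x\in\R:|x|\ge1\},\qquad k(\zeta)=\frac{2\zeta}{1+\zeta^2}.
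\end{equation}

Let $G=\operatorname{Aut}(\Delta)$. Its Lie algebra $\mathfrak g$ consists of the vector fields with coefficient $h(\zeta)=a+ib\zeta-\bar a\zeta^2$, where $a\in\C$ and $b\in\R$. These are exactly the functions, holomorphic on $\Delta$ and continuous on $\overline\Delta$, with $\re(h/\zeta)=0$ on $\partial\Delta$. We put
$$X=1-\zeta^2,\qquad U_\pm=\tfrac i4(1\pm\zeta)^2,\qquad V=U_+-U_-=i\zeta .$$
The fields $X$ and $V$ generate $\mathfrak g$, and $[U_+,U_-]\in\R X$. The flow $a_t$ of $X$ satisfies $a_t(0)=\tanh t$ and $(a_t)_*U_\pm=e^{\mp2t}U_\pm$. Hence the rotations about $\tanh t$ are generated by
\begin{equation}\label{Vt}
V_t=e^{-2t}U_+-e^{2t}U_- .
\end{equation}

\subsection{Complex geodesics in convex domains and Teichm\"uller spaces}
A \emph{complex geodesic} is a holomorphic map $\phi:\Delta\to M$ which preserves the Kobayashi distance. In the next statement, (i)--(iii) are classical: see \cite{lem1,aba} for convex domains and \cite{roy,gl} for Teichm\"uller spaces. Part (iv) is proved in \cite[Section 4]{ant}, and in \cite{gs} for $C^3$ strongly convex domains.

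\begin{theorem}\label{known}
(i) $M$ can be realized as a bounded domain in $\C^n$. The distance $d^K_M$ is locally bi-Lipschitz to the Euclidean one, and its closed balls are compact. The metric $K_M$ is a continuous family of norms.

(ii) Any two points lie on a complex geodesic, and any vector with $K_M(x,v)=1$ is of the form $(\phi(0),\phi'(0))$ for a complex geodesic $\phi$. In a convex domain, a holomorphic disc which preserves the distance between two distinct points is a complex geodesic.

(iii) In a Teichm\"uller space two points are joined by a unique geodesic segment.

(iv) If each of $M,N$ is a strictly convex domain or a Teichm\"uller space, every distance preserving map $M\to N$ is holomorphic or anti-holomorphic.
\end{theorem}

\begin{definition}
A complex geodesic $\phi$ is \emph{rigid} if, for all $\zeta,\eta\in\Delta$, the only points of $M$ between $\phi(\zeta)$ and $\phi(\eta)$ are the images of the points between $\zeta$ and $\eta$. The set $\phi((-1,1))$ is then called a \emph{rigid geodesic}.
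\end{definition}

\begin{lemma}\label{compact}
The complex geodesics with $\phi(0)$ in a given compact set form a compact family of immersions. If $\phi$ is rigid, then:

(a) a complex geodesic whose image contains two points of $\phi(\Delta)$ is of the form $\phi\circ a$ with $a\in G$;

(b) if complex geodesics $\phi_j$ satisfy $\phi_j(0)\to\phi(0)$ and $\phi_j(r_j)\to\phi(r)$, with $r_j,r\in(0,1)$, then $\phi_j\to\phi$ locally uniformly.
\end{lemma}

\noindent{\bf Proof:} The first assertion follows from Montel's theorem and Theorem \ref{known}(i). In (a), reparametrize the second disc so that it agrees with $\phi$ at two points. By rigidity the two discs agree on the segment joining these points, hence everywhere. The same argument shows that $\phi$ is the only cluster point of the sequence in (b). \qed

\begin{lemma}\label{extreme}
For a complex geodesic $\phi$ of a convex domain $\Omega$ the following are equivalent:

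(i) $\phi$ is rigid;

(ii) the condition defining rigidity holds for one pair $\zeta\ne\eta$;

(iii) $\phi'(0)$ is an extreme point of the closed unit ball of $K_\Omega(\phi(0),\cdot)$.

\noindent They always hold if $\Omega$ is strictly convex.
\end{lemma}

\noindent{\bf Proof:} Let $\mathcal H$ be the convex set of holomorphic maps $\Delta\to\Omega$. Call $\phi$ \emph{flexible} if there is a map $g\not\equiv0$ such that
\begin{itemize}
\item[(F1)] $\phi\pm g\in\mathcal H$ and $g$ has a zero, or
\item[(F2)] $\phi+g\in\mathcal H$ and $g$ has two zeros, counted with multiplicity.
\end{itemize}
This property is invariant under $G$.

Zeros can be moved by a standard device of Hardy space theory. Put $Q_c(\zeta)=(\zeta-c)(1-\bar c\zeta)$ for $c\in\Delta$, so that $Q_{c'}/Q_c>0$ on $\partial\Delta$. Suppose that $\phi+g\in\mathcal H$ and $g(c)=0$. For small $\epsilon>0$ the bounded map $\phi+\epsilon(Q_{c'}/Q_c)g$ has almost all its boundary values in $\overline\Omega$. It therefore maps into $\overline\Omega$, and it belongs to $\mathcal H$ once $\epsilon$ is halved.

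For $-1<a<0<b<1$ consider the condition
\begin{equation}\label{star}
\exists\, m\ne\phi(0):\quad d^K_\Omega(\phi(a),m)\le d^K_\Delta(a,0),\quad d^K_\Omega(m,\phi(b))\le d^K_\Delta(0,b).
\end{equation}
We show that flexibility, condition (\ref{star}) and the failure of (iii) are equivalent. Applied to all the discs of the $G$-orbit of $\phi$, this gives the equivalence of (i), (ii) and (iii).

Let $\phi$ be flexible. In case (F2) move the zeros so that $g(a)=g(b)=0\ne g(0)$, and take $m=\phi(0)+g(0)$. In case (F1) arrange that $g(a)=0\ne g(0)$. For small $\delta>0$ the discs $\phi+\delta g$ and $\phi+\delta(aQ_b/bQ_a)g$ belong to $\mathcal H$. They show that $m=\phi(0)+\delta g(0)$ satisfies (\ref{star}).

Assume (\ref{star}). Both inequalities are then equalities. So for $c=a,b$ there is a disc $\phi+g_c\in\mathcal H$ with $g_c(c)=0$ and $g_c(0)=m-\phi(0)$. Moving the zero from $c$ to $0$ gives a disc centred at $\phi(0)$ with derivative $\phi'(0)-\epsilon(m-\phi(0))/c$. As $a$ and $b$ have opposite signs, (iii) fails.

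If (iii) fails, there are $w\neq0$ and discs $\phi+g_\pm\in\mathcal H$ with $g_\pm(0)=0$ and $g_\pm'(0)=\pm w$. Either $g_+=-g_-$ and (F1) holds, or $(g_++g_-)/2$ satisfies (F2).

Finally, complex geodesics are proper, so their boundary values lie in $\partial\Omega$. In case (F2) we may take the two zeros distinct, and then all the discs $\phi+sg$, $0\le s\le1$, are complex geodesics. Hence each of (F1) and (F2) produces a segment in $\partial\Omega$. \qed
\vspace{2mm}

We call $M$ \emph{straight} if all its complex geodesics are rigid. Strictly convex domains and Teichm\"uller spaces are straight. By Lemma \ref{compact}, every geodesic of a straight space is a rigid geodesic, and two distinct points $p,q$ lie on exactly one geodesic $(pq)$. Moreover the relation $r\in(pq)$ is closed among triples with $p\ne q$.

\subsection{Variations of complex geodesics}
The group $G$ acts freely on complex geodesics by $\phi\mapsto\phi\circ a$. We put $\pi(\phi)=\phi(0)$ and $g_t\phi=\phi\circ a_t$, so that $g_t$ is the geodesic flow. The vector fields induced by $X,U_\pm,V,V_t$ are denoted by the same letters.

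\begin{proposition}\label{structure}
Let $M$ be as in Theorem \ref{mai1}, of complex dimension $n$. There is a connected manifold $P$ of real dimension $4n-1$, consisting of complex geodesics, on which $G$ acts smoothly, such that $\pi:P\to M$ is a submersion and the pairs $(\phi(\zeta),\phi(\eta))$, $\phi\in P$, are dense in $M\times M$. The tangent bundle to the orbits has a smooth $G$-invariant complement $E$ with the following properties.

(a) $\ker d\pi=\R V\oplus L$, where $L\subset E$ is a contact distribution on each fibre of $\pi$.

(b) For each $\phi\in P$ the subspaces $L_t=(dg_t)^{-1}(L)$ of $E_\phi$, $t\in\R$, are pairwise transverse. They are all Lagrangian for one symplectic form on $E_\phi$.

(c) If $Z_+,Z_-\in E_\phi$ and $Z_+-e^{4t}Z_-\in L_t$ for all $t\in\R$, then $Z_+=Z_-=0$.
\end{proposition}

\noindent{\bf Proof for strongly convex domains:} Let $r$ be a smooth defining function with positive definite Hessian along $\partial M$. We use the following results of L.~Lempert \cite{lem1,lem2}. The map $\phi\mapsto(\phi(0),\phi'(0))$ identifies the set $P$ of all complex geodesics with the smooth sphere bundle $\{K_M=1\}$. Each $\phi$ has a unique holomorphic dual map $\tilde\phi:\Delta\to\C^n$ with
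\begin{equation}\label{dual}
\tilde\phi\cdot\phi'=1,\qquad \tilde\phi=\zeta\,p\,r_z(\phi)\ \text{ on }\partial\Delta,\qquad p>0.
\end{equation}
Both $\phi(\zeta)$ and $\tilde\phi(\zeta)$ are smooth on $P\times\overline\Delta$, and $r\circ\phi=0$ on $\partial\Delta$.

We identify a tangent vector to $P$ with the corresponding variation $Z:\overline\Delta\to\C^n$ of $\phi$, and write $\tilde Z$ for the variation of $\tilde\phi$. Since $\re(r_z(\phi)\cdot Z)=0$ on $\partial\Delta$, we have $\tilde\phi\cdot Z\in\mathfrak g$. The vectors tangent to the orbit are $Z=h\phi'$ with $h\in\mathfrak g$, and for them $\tilde\phi\cdot Z=h$. Hence
$$E=\{Z:\tilde\phi\cdot Z\equiv0\}$$
is a complement to the orbits. It is invariant because the dual map of $\phi\circ a$ is $(\tilde\phi\circ a)/a'$. Differentiating (\ref{dual}) we find, for $Z_1,Z_2\in E_\phi$ and on $\partial\Delta$,
\begin{equation}\label{hess}
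\re\frac{\tilde Z_1\cdot Z_2}{\zeta}=\frac p2\operatorname{Hess}r(Z_1,Z_2),\qquad |\tilde Z_1\cdot Z_2|\le C|Z_1||Z_2|.
\end{equation}
Let $L=\{Z\in E:Z(0)=0\}$, so that $L_t=\{Z\in E:Z(\tanh t)=0\}$. If $0\ne Z\in L$, then $\tilde Z\cdot Z/\zeta$ is holomorphic, and (\ref{hess}) gives
\begin{equation}\label{pos}
\re\frac{\tilde Z\cdot Z}{\zeta}>0\ \text{ on }\Delta,\qquad\text{in particular}\quad\re\bigl(\tilde Z(0)\cdot Z'(0)\bigr)>0.
\end{equation}

(a) If $Z(0)=0$, then $\tilde\phi\cdot Z=ib\zeta$ with $b$ real, so $Z-bV\in L$. Identify the fibre of $\pi$ with the unit sphere of $K_M$. As $\tilde\phi(0)\cdot Z'(0)=ib$, the covector $\re\tilde\phi(0)$ is conormal to this sphere and $L$ is its complex tangent bundle. By (\ref{pos}) its second fundamental form is definite on $L$. So its Levi form is definite, and $L$ is a contact distribution.

(b) By (\ref{pos}) a nonzero $Z\in L$ has no second zero. By invariance the $L_t$ are therefore pairwise transverse. They have half the dimension of $E_\phi$. For $Z_1,Z_2\in E_\phi$ the function $h=\tilde Z_1\cdot Z_2-\tilde Z_2\cdot Z_1$ lies in $\mathfrak g$, by (\ref{hess}). Put $\omega(Z_1,Z_2)=\re h(0)$. Since $\re h(s)=(1-s^2)\re h(0)$ for real $s$, every $L_t$ is isotropic.

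Let $0\ne Z_1\in L$. A dimension count shows that $Z\mapsto Z(0)$ maps $E_\phi$ onto $\ker\tilde\phi(0)$. So there is $Z_2\in E_\phi$ with $Z_2(0)=Z_1'(0)$, and $\omega(Z_1,Z_2)>0$ by (\ref{pos}). Thus $\omega$ pairs $L$ perfectly with $E_\phi/L$, and it is nondegenerate.

(c) This is an infinitesimal form of the boundary uniqueness of complex geodesics \cite{chl,gs}. The hypothesis gives $(1-\zeta)^2Z_+=(1+\zeta)^2Z_-$ on $(-1,1)$, hence on $\overline\Delta$. By (\ref{hess}) the function $\tilde Z_-\cdot Z_-$ vanishes to order four at $1$. Therefore
$$h=\frac{\zeta\,\tilde Z_-\cdot Z_-}{(1-\zeta)^4}$$
is holomorphic on $\Delta$, continuous on $\overline\Delta$, and $h(0)=0$. On $\partial\Delta\setminus\{1\}$ we have $\re h=\frac p2|1-\zeta|^{-4}\operatorname{Hess}r(Z_-,Z_-)$. The mean value property gives $Z_-=0$, and then $Z_+=0$. \qed
\vspace{2mm}

\noindent{\bf Proof for Teichm\"uller spaces:} A quadratic differential $q$ of area one on a marked surface $S$ defines the complex geodesic $\zeta\mapsto[\zeta\bar q/|q|]$. Let $P$ consist of those $q$ which have simple zeros and a simple pole at each puncture. Up to scaling, this is the complement of a proper analytic subset of the cotangent bundle of $M$. So $P$ is connected and the density statement holds.

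On the canonical double cover $\hat S$ of $S$, branched at the zeros and poles, $\sqrt q=\alpha+i\beta$ is a holomorphic $1$-form. Its class in the anti-invariant cohomology $H^1_-(\hat S,\C)$ is a local holomorphic coordinate on the space of differentials \cite{vee}. In this coordinate $G$ acts by real linear substitutions in $(\alpha,\beta)$, and $g_t(\alpha,\beta)=(e^t\alpha,e^{-t}\beta)$. Let $H\subset H^1_-(\hat S,\R)$ be the orthogonal complement of $\alpha$ and $\beta$ for the intersection form $\langle\cdot,\cdot\rangle$. Then $E=H+iH$ is an invariant complement to the orbits in $TP$.

If $c,c'$ are real classes with $c+ic'\in H^{1,0}$, their Hodge norms are given by $\|c\|^2=\|c'\|^2=\langle c,c'\rangle$. We need two results on holomorphic $1$-forms on compact surfaces. The first is due to G.~Forni \cite[Section 2]{for}. Along the $g_t$-orbit of a $1$-form, a real class $c\ne0$ orthogonal to its real and imaginary parts satisfies
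\begin{equation}\label{forni}
\Bigl|\frac d{dt}\log\|c\|_t\Bigr|<1,
\end{equation}
and the left side is bounded away from $1$ while the surface lies in a given compact subset of moduli space. The second is due to Kerckhoff, Masur and Smillie \cite{kms}. In any Teichm\"uller disc, almost every ray from a given point returns to some compact subset of moduli space at arbitrarily large times.

(a) A variation $\dot q$ on the fixed surface $S$ has coordinate $[\dot q/2\sqrt q]$, and these classes fill $H^{1,0}\cap H^1_-$. Hence $\ker d\pi=\R V\oplus L$, where $L=E\cap H^{1,0}$ is the complex tangent space to the unit sphere in the space of quadratic differentials on $S$. The area is a Hermitian form in our coordinate, and it is positive definite on $H^{1,0}\cap H^1_-$. So the Levi form of the sphere is definite at $q$.

(b) For $\im\tau>0$ let $H^{1,0}_\tau$ refer to the complex structure in which $\alpha+\tau\beta$ is holomorphic. This subspace depends holomorphically on $\tau$, and
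$$L_t=\{a+ib\in E:\ a+\tau b\in H^{1,0}_\tau\},\qquad\tau=ie^{-2t}.$$
The imaginary part of the complex bilinear intersection form is a symplectic form on $E$. It is invariant under $g_t$ and vanishes on $L$, so every $L_t$ is Lagrangian. If $0\ne a+ib\in L_t$, then $e^t\|a\|_t=e^{-t}\|b\|_t\ne0$. By (\ref{forni}) the left side is strictly increasing in $t$ and the right side is strictly decreasing. So this happens for at most one $t$.

(c) Write $Z_\pm=a_\pm+ib_\pm$. The hypothesis says that
$$F(\tau)=a_-+\tau b_-+\tau^2a_++\tau^3b_+$$
lies in $H^{1,0}_\tau$ for imaginary $\tau$, hence for all $\tau$. Fix $s\in\R$ and follow the orbit $\tau=s+iy$, $y=e^{-2t}$, as $t\to+\infty$. Since $F$ has real coefficients,
$$\|\re F(\tau)\|_t^2=\langle\re F(\tau),\im F(\tau)\rangle=O(y).$$
Also $\re F(\tau)=F(s)-\frac12y^2F''(s)$, and $\|F''(s)\|_t=O(e^t)$ by (\ref{forni}). Thus $e^t\|F(s)\|_t$ is bounded.

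Our orbit stays at bounded distance from the ray joining $i$ to $s$. So for almost every $s$ it spends an infinite time over some compact subset of moduli space. For such $s$, Forni's estimate gives $e^t\|c\|_t\to\infty$ for every $c\in H\setminus\{0\}$. Hence $F(s)=0$ for almost every $s$, and $Z_\pm=0$. \qed

\section{Totally geodesic discs}
\begin{definition}
A \emph{totally geodesic disc} in $N$ is a continuous injective map $\psi:D\to N$ which sends every chord onto a rigid geodesic.
\end{definition}

In a straight space continuity is automatic.

\begin{lemma}\label{auto}
If $N$ is straight, an injective map $\psi:D\to N$ which sends every chord onto a geodesic is continuous.
\end{lemma}

\noindent{\bf Proof:} Write $(xy)$ for the chord through $x$ and $y$. By Baire's theorem, a map with closed graph from an open subset of $\R^2$ to $N$ is continuous on some nonempty open set. We use this twice.

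Take three parallel chords $\ell_1,\ell_2,\ell_3$, with $\ell_3$ between the other two, and put $\gamma_j=\psi(\ell_j)$. Fix $x\in\ell_1$. Let $I$ be a relatively compact open interval of $\ell_3$. Let $\ell$ be the chord joining the two points where the rays from $x$ through the ends of $I$ meet $\partial D$. Then $z\in\ell_3$ belongs to $I$ exactly when $(xz)$ meets $\ell$. So $\psi(I)$ is the set of $p\in\gamma_3$ such that $(\psi(x)p)$ meets $\psi(\ell)$, and this is an $F_\sigma$ set. Hence $\psi^{-1}|_{\gamma_3}$ is of the first Baire class, and its points of continuity are dense.

For $p\in\gamma_1$ and $q\in\gamma_2$ the geodesic $(pq)$ meets $\gamma_3$ in a single point $m(p,q)$. The map $m$ has closed graph, so it is continuous on a product $J_1\times J_2$ of open arcs. It is injective in $q$. Given $p\in J_1$ we can therefore choose $q\in J_2$ so that $m(p,q)$ is a point of continuity of $\psi^{-1}|_{\gamma_3}$. For $p'\in J_1$ the point $\psi^{-1}(p')$ is the intersection of $\ell_1$ with the chord through $\psi^{-1}(q)$ and $\psi^{-1}(m(p',q))$. It follows that $\psi^{-1}|_{J_1}$ is continuous at $p$. Thus $I_1=\psi^{-1}(J_1)$ is an open interval on which $\psi$ is continuous.

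Fix $y_1\ne y_2$ in $\ell_2$. For $z$ near a point of $I_1$, the chords $(y_1z)$ and $(y_2z)$ meet $I_1$ at points which depend continuously on $z$, and $\psi(z)$ is the only common point of their images. So $\psi$ has closed graph on a disc, and it is continuous on a smaller disc $B$.

We claim that $\psi^{-1}$ is continuous on $\psi(D)$. Let $\psi(z_j)\to\psi(z)$ and $y\in B\setminus\{z\}$. Let $\ell$ be a limit of the chords $(yz_j)$. Since $\psi$ is continuous on $B$ and collinearity is closed, $\psi(z)\in\psi(\ell)$, that is $\ell=(yz)$. Using two points $y$ which are not collinear with $z$, we get $z_j\to z$.

Finally let $y$ be the centre of $B$ and let $\epsilon$ be smaller than its radius. For a unit vector $\nu$ and $t\ge0$, let $\mathcal E(t\nu)$ be the point at distance $t$ from $\psi(y)$ on the geodesic ray through $\psi(y+\epsilon\nu)$. Opposite vectors give opposite rays, so $\mathcal E:\R^2\to\psi(D)$ is a bijection. It is continuous by Lemma \ref{compact}. By invariance of domain the continuous bijection $\psi^{-1}\circ\mathcal E:\R^2\to D$ is a homeomorphism. Hence $\psi$ is continuous. \qed
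\vspace{2mm}

In the rest of this section $\psi$ is a totally geodesic disc, and $N$ is realized as a bounded domain in $\C^n=\R^{2n}$. Note that $\psi$ maps segments onto geodesic segments.

\begin{lemma}\label{holder}
$\psi$ is an immersion, locally of class $C^{1,1/2}$.
\end{lemma}

\noindent{\bf Proof:} We work near a point $x_0\in D$. By Lemma \ref{compact} and Theorem \ref{known}(i), the image of a short segment is an arc of bounded Euclidean curvature, whose length is comparable to the distance $r$ between its ends. Its tangents make an angle $O(r)$ with its secant, and it stays within $O(r^2)$ of the secant.

Let $T(x,\nu)$ be the unit tangent at $\psi(x)$ to the image of the chord through $x$ directed by the unit vector $\nu$. It is continuous by Lemma \ref{compact}(b), and odd in $\nu$. Hence two of the vectors $T(x_0,\nu)$ are linearly independent. On the other hand, take small triangles near $x_0$ whose sides have three fixed directions. The secants of the images of the three sides add up to zero. Dividing by the longest and passing to the limit, we see that any three of the vectors $T(x_0,\nu)$ are dependent. So these vectors span a real plane.

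Let $\chi$ be the composition of $\psi$ with the orthogonal projection onto this plane. Over a small disc $B$ centred at $x_0$, all tangents and secants make a small angle with the plane. Hence $|\chi(x)-\chi(y)|\ge\frac12|\psi(x)-\psi(y)|$ on $B$, and $\chi$ maps segments to arcs of bounded curvature. By invariance of domain $\chi$ is a homeomorphism of $B$ onto an open set.

Consider two distinct parallel chords of $B$, passing through points $x$ and $y$ near $x_0$. Their images under $\chi$ are disjoint plane arcs of bounded curvature, which extend a fixed length on both sides of $\chi(x)$ and $\chi(y)$. The angle between their tangent lines at these points is therefore
\begin{equation}\label{angle}
O\bigl(|\chi(x)-\chi(y)|^{1/2}\bigr).
\end{equation}
Indeed, the two arcs are graphs over a common interval of fixed length. A bounded positive function $h$ on $(-\delta,\delta)$ with bounded second derivative satisfies $|h'(0)|\le Ch(0)^{1/2}$.

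Now let $a\neq c$ be close to $x_0$ and put $r=|\chi(a)-\chi(c)|$. Choose $b$ so that the triangle $\chi(a),\chi(b),\chi(c)$ is equilateral, and put $b'=a+c-b$. The points $b$ and $b'$ are close to $x_0$, and $abcb'$ is a nondegenerate parallelogram. Let $R$ be the diameter of the quadrilateral formed by the images of its vertices. It is small, and by (\ref{angle}) opposite sides of this quadrilateral make an angle $O(R^{1/2})$. Hence
$$\chi(b')=\chi(a)+\chi(c)-\chi(b)+O(rR^{1/2}).$$
So $R=O(r)$, and the quadrilateral is a rhombus of fixed shape up to an error $O(r^{3/2})$. The image of $(a+c)/2$ lies within $O(r^2)$ of both of its diagonals, hence within $O(r^{3/2})$ of $(\chi(a)+\chi(c))/2$. Since $\psi((a+c)/2)$ lies within $O(r^2)$ of the secant from $\psi(a)$ to $\psi(c)$, we obtain
\begin{equation}\label{mid}
\Bigl|\psi\Bigl(\frac{a+c}2\Bigr)-\frac{\psi(a)+\psi(c)}2\Bigr|\le C|\psi(a)-\psi(c)|^{3/2}.
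\end{equation}

Fix a small $\epsilon>0$. For $x$ near $x_0$ and $\epsilon/2\le|v|\le\epsilon$ put $w_j=2^j(\psi(x+2^{-j}v)-\psi(x))$. By (\ref{mid}),
$$|w_{j+1}-w_j|\le2C\,2^{-j/2}|w_j|^{3/2}.$$
As $|w_0|$ is small, induction gives $|w_0|/2\le|w_j|\le2|w_0|$ for all $j$. Moreover $|w_0|$ is bounded below, by injectivity and compactness. So $\psi$ is bi-Lipschitz near $x_0$. Now (\ref{mid}) says that the second differences of $\psi$ with step $h$ are $O(|h|^{3/2})$. This characterizes the class $C^{1,1/2}$, see \cite[Chapter V, \S4]{ste}. \qed
\vspace{2mm}

We shall use the cross theorem of Bernstein and Siciak (see \cite{jp}) in the following form. Let $D_j\subset\C^{n_j}$, $j=1,2$, be bounded domains and let $A_j\subset D_j$ be nonempty open subsets of $\R^{n_j}$. Consider a function on
$$(D_1\times A_2)\cup(A_1\times D_2)$$
which is holomorphic on every slice $D_1\times\{a_2\}$ and $\{a_1\}\times D_2$, with $a_j\in A_j$. Then it extends holomorphically to a neighbourhood of this set.

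\begin{lemma}\label{analytic}
$\psi$ is real analytic.
\end{lemma}

\noindent{\bf Proof:} Take affine coordinates $(x,y)$ centred at a given point of $D$, and let $\ell_{a,b}$ be the chord $y=a+bx$. Take real affine coordinates $(t,w)\in\R\times\R^{2n-1}$ centred at $\psi(0,0)$, with the $t$-axis tangent to $\psi(\ell_{0,0})$. For small $(a,b)$ the curve $\psi(\ell_{a,b})$ is, near the origin, a graph $w=g(t,a,b)$. Let $u(t,a,b)$ be the $x$-coordinate of the preimage of the point $(t,g(t,a,b))$. By Lemma \ref{holder}, $g$ and $u$ are of class $C^{1,1/2}$, and $u_t\ne0$. Write $\psi=(\psi_1,\psi_2)$ in the coordinates $(t,w)$. Then
$$\psi_2(x,y)=g(\psi_1(x,y),\,y-bx,\,b).$$
Differentiating in $y$ at the origin gives $g_a(0)\ne0$, because $\psi$ is an immersion. Differentiating in $b$ gives
\begin{equation}\label{ratio}
g_b=u\,g_a .
\end{equation}

By Lemma \ref{compact} the maps $g(\cdot,a,b)$ extend holomorphically, with a uniform bound, to a fixed disc about $t=0$. Their second differences in $a$, or in $b$, with step $h$ are $O(h^{3/2})$ for real $t$. By the two constants theorem they are $O(h^{5/4})$ on a smaller disc. So the first difference quotients with step $2^{-j}$ converge uniformly on that disc. Hence $g_a$ and $g_b$ extend holomorphically in $t$ to a fixed disc, with a uniform bound.

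By (\ref{ratio}), after shrinking the disc and the range of $(a,b)$, the same is true of $u(\cdot,a,b)$, and then of its inverse. Taking $b=0$, we find that the maps $x\mapsto\psi(x,a)$ extend holomorphically to a fixed disc, as maps into $\R^{2n}\otimes\C$. We may exchange the roles of $x$ and $y$. The cross theorem completes the proof. \qed

\begin{proposition}\label{schwarz}
Every totally geodesic disc $\psi:D\to N$ satisfies
$$d^K_N(\psi(z),\psi(z'))\ge d_D(z,z')\qquad\forall\, z,z'\in D.$$
\end{proposition}

\noindent{\bf Proof:} We use the standard coordinates $(x,y)$ of $D$. After an isometry of $D$ we may assume that $z$ and $z'$ lie on the diameter $\ell_{0,0}$. For small real $(a,b)$ let $\phi_{a,b}$ be the rigid complex geodesic which maps $(-1,1)$ onto $\psi(\ell_{a,b})$ in the direction of increasing $x$, with $\phi_{a,b}(0)=\psi(0,a)$. It depends continuously on $(a,b)$. Consider the holomorphic immersions
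$$\Gamma_{a,b}:\Delta\to\C^{2n},\qquad\Gamma_{a,b}(\zeta)=\bigl(\phi_{a,b}(\zeta),\overline{\phi_{a,b}(\bar\zeta)}\bigr).$$
We omit the subscript when $a=b=0$. Define a real analytic function $u:(-1,1)\to(-1,1)$ by
$$\phi(s)=\psi(u(s),0).$$
We will show that $u$ extends to a holomorphic map from $\Delta$ to the slit plane of (\ref{slit}).

Since $\Gamma'$ has no zeros, there is a holomorphic map $\lambda:\Delta\to\C^{2n}$ with $\lambda\cdot\Gamma'=1$. Fix $R<1$. By Rouch\'e's theorem, for $|\zeta|<R$ and small real $(a,b)$ there is exactly one $\eta$ near $\zeta$ such that
$$\lambda(\zeta)\cdot\bigl(\Gamma_{a,b}(\eta)-\Gamma(\zeta)\bigr)=0 .$$
Put $\Phi(\zeta,a,b)=\Gamma_{a,b}(\eta)$. This map is holomorphic in $\zeta$.

By Lemmas \ref{holder} and \ref{analytic}, $(\psi,\bar\psi)$ extends to a holomorphic immersion $\Psi$ of a neighbourhood of $0\in\C^2$ into $\C^{2n}$. The equation
$$\lambda(\zeta)\cdot\bigl(\Psi(x,a+bx)-\Gamma(\zeta)\bigr)=0$$
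has a unique small solution $x=x(\zeta,a,b)$, holomorphic near $0\in\C^3$. For real $(a,b)$ the curve $x\mapsto\Psi(x,a+bx)$ lies on the curve $\Gamma_{a,b}$ near $\Gamma_{a,b}(0)$, because it does so for real $x$. Hence
\begin{equation}\label{germ}
\Phi(\zeta,a,b)=\Psi\bigl(x(\zeta,a,b),\,a+b\,x(\zeta,a,b)\bigr)
\end{equation}
near the origin, and the right side is holomorphic in all three variables. By the cross theorem $\Phi$ extends holomorphically to a neighbourhood of $\{|\zeta|<R\}\times\{(0,0)\}$ in $\C^3$.

Near $0$ the function $u$ is holomorphic and $\Psi(u(\zeta),0)=\Gamma(\zeta)$. So $x(\zeta,-u(\zeta)b,b)=u(\zeta)$, and (\ref{germ}) gives
\begin{equation}\label{pencil}
\Phi(\zeta,-u(\zeta)b,b)=\Gamma(\zeta).
\end{equation}
Differentiating at $b=0$ we get $\Phi_b(\zeta,0,0)=u(\zeta)\Phi_a(\zeta,0,0)$. Here $\Phi_a(0)=x_a\Psi_x+\Psi_y\ne0$. Thus $u$ extends meromorphically to $|\zeta|<R$. By analytic continuation (\ref{pencil}) holds whenever $\zeta$ is not a pole and $b$ is small enough.

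Suppose that $u(\zeta)\in\R$ for some $\zeta\notin\R$. Take a small real $b\ne0$ and put $a=-u(\zeta)b$, which is real. By (\ref{pencil}) there is $\eta\in\Delta$ with
$$\phi_{a,b}(\eta)=\phi(\zeta),\qquad\phi_{a,b}(\bar\eta)=\phi(\bar\zeta).$$
These two points are distinct, so $\phi_{a,b}(\Delta)=\phi(\Delta)$ by Lemma \ref{compact}(a). Each of $\psi(\ell_{a,b})$ and $\psi(\ell_{0,0})$ is then the set of points of this disc which are equidistant from $\phi(\zeta)$ and $\phi(\bar\zeta)$. This contradicts the injectivity of $\psi$.

So $u$ takes no real value off the real axis. It has no pole there either, since real values are taken near a pole. On the real axis it coincides with the original function, whose values lie in $(-1,1)$. Letting $R\to1$, we see that $h=k^{-1}\circ u$ is a holomorphic self-map of $\Delta$. For $s,s'\in(-1,1)$ the Schwarz--Pick lemma gives
$$d_D\bigl((u(s),0),(u(s'),0)\bigr)=d^K_\Delta(h(s),h(s'))\le d^K_\Delta(s,s')=d^K_N(\phi(s),\phi(s')).$$
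This is the required inequality. \qed

\section{Proof of Theorem \ref{mai1} and of Theorem \ref{mai2}}
Let $M$ and $\rho$ be as in Theorem \ref{mai1}. We keep the notation of Proposition \ref{structure}. In this section differential forms have distribution coefficients. They can be differentiated, evaluated on smooth vector fields and pulled back by submersions. We write $d\rho=d_1\rho+d_2\rho$ according to the two factors of $M\times M$.

The kernel of $d(\pi\circ g_t)$ is $W_t=\R V_t\oplus L_t$. By (\ref{Vt}) and Proposition \ref{structure}(b) we have $TP=\R X\oplus W_0\oplus W_t$ for $t\ne0$. Therefore
$$e:P\times(\R\setminus\{0\})\to M\times M,\qquad e(\phi,t)=(\pi(\phi),\pi(g_t\phi)),$$
is a local diffeomorphism.

\begin{lemma}\label{euler}
There is a $1$-form $\theta$ on $P$ such that $e^*d_1\rho=-\theta$ on $P\times(0,\infty)$. The form $\Theta=d\theta$ satisfies $\Theta(X,\cdot)=0$, it is invariant under $g_t$, and it vanishes on $W_t\times W_t$ for every $t$.
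\end{lemma}

\noindent{\bf Proof:} On $P\times\{(s,t):s<0<t\}$ put $x=\pi(g_s\phi)$, $y=\pi(\phi)$ and $z=\pi(g_t\phi)$. Let $\mu\ge0$ be a smooth compactly supported density on this manifold. Let $\xi$ be a compactly supported smooth vector field on $M$, with flow $h_\epsilon$, and set
$$I(\epsilon)=\int\bigl[\rho(h_\epsilon y,x)+\rho(h_\epsilon y,z)-\rho(x,z)\bigr]\,\mu .$$
Then $I\ge0$ by the triangle inequality, and $I(0)=0$ by hypothesis. The maps $(y,x)$ and $(y,z)$ are submersions, so they push $\mu$ forward to smooth densities on $M\times M$. A change of variables then shows that $I$ is smooth. Hence $I'(0)=0$. As $\mu$ and $\xi$ are arbitrary,
$$d_1\rho(y,x)+d_1\rho(y,z)=0$$
as distributional sections of $\pi^*T^*M$. The first term does not depend on $t$ and the second does not depend on $s$, so neither depends on $s$ or $t$. The first term thus defines a $1$-form $\theta$ on $P$ which vanishes on $W_0$. We have $e^*d_1\rho=\theta$ for $t<0$ and $e^*d_1\rho=-\theta$ for $t>0$.

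Put $g(\phi,t)=g_t\phi$. The pair $e(g_t\phi,-t)$ is $e(\phi,t)$ with its entries exchanged. Since $\rho$ is symmetric, $e^*d_2\rho=g^*\theta$ for $t>0$. Hence $d(e^*\rho)=g^*\theta-\theta$ and $g^*\Theta=\Theta$ on $P\times(0,\infty)$. Contraction with $\partial/\partial t$ gives $\Theta(X,\cdot)=0$. Being closed, $\Theta$ is then invariant under the flow.

Finally, $\theta$ vanishes on the integrable distribution $W_0$, so $\Theta$ vanishes on $W_0\times W_0$. By invariance it vanishes on every $W_t\times W_t$. \qed

\begin{lemma}\label{constant}
The distribution $\Lambda_\rho=\Theta(U_+,U_-)$ is a constant.
\end{lemma}

\noindent{\bf Proof:} At every $\phi\in P$ the pairs
\begin{equation}\label{span}
(e^{-2t}Z,\,-e^{2t}Z),\qquad t\in\R,\quad Z\in L_t,
\end{equation}
span $E_\phi\oplus E_\phi$. To see this, let $\omega$ be the symplectic form of Proposition \ref{structure}(b). A linear form which annihilates these pairs can be written $(\omega(Z_+,\cdot),\omega(Z_-,\cdot))$. Since $L_t$ is Lagrangian, we have $Z_+-e^{4t}Z_-\in L_t$ for all $t$. So $Z_\pm=0$ by Proposition \ref{structure}(c).

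Near each point, $E\oplus E$ therefore has a frame made of smooth sections of the form (\ref{span}). For such a section Lemma \ref{euler} gives
$$\Theta(U_+,e^{-2t}Z)+\Theta(U_-,-e^{2t}Z)=\Theta(V_t,Z)=0 .$$
It follows that $\Theta(U_\pm,Z)=0$ for every smooth section $Z$ of $E$.

Since $E$ is invariant, $[U_\pm,Z]$ are again sections of $E$. Also $[U_+,U_-]\in\R X$. So only one term survives in Cartan's formula for $d\Theta$:
$$0=d\Theta(U_+,U_-,Z)=Z\Lambda_\rho .$$
Thus $\Lambda_\rho$ is annihilated by the sections of $E$ and by their brackets. Because $n\ge2$, the sections of the contact distribution $L$ and their brackets span $W_0$. Hence $V\Lambda_\rho=0$. The invariance of $\Theta$ and of $U_+\wedge U_-$ under the flow gives $X\Lambda_\rho=0$. As $X$ and $V$ generate $\mathfrak g$, we get $d\Lambda_\rho=0$ on the connected manifold $P$. \qed
\vspace{2mm}

\noindent{\bf Proof of Theorem \ref{mai1}:} The two lemmas apply to $d^K_M$ as well as to $\rho$. Choose real numbers $(A,B)\ne(0,0)$ with $A\Lambda_\rho+B\Lambda_{d^K_M}=0$, and put $\sigma=A\rho+Bd^K_M$. Let $\Theta_\sigma$ be the same linear combination of the two forms $\Theta$. Then $\Theta_\sigma$ vanishes on pairs of vector fields tangent to the orbits, and $e^*(d\,d_1\sigma)=-\Theta_\sigma$ for $t>0$.

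For $\zeta\ne\eta$ in $\Delta$ there is a unique pair $(a,t)\in G\times(0,\infty)$ with $a(0)=\zeta$ and $a(\tanh t)=\eta$. The map $(\phi,\zeta,\eta)\mapsto(\phi\circ a,t)$ is a submersion. Its first component stays in one orbit when $\phi$ is fixed, and its composition with $e$ is $(\phi(\zeta),\phi(\eta))$. Pull back $d\,d_1\sigma$ and evaluate it on a real coordinate field in $\zeta$ and a real coordinate field in $\eta$. We find that all mixed second derivatives in $\zeta$ and $\eta$ of
$$\sigma_\phi(\zeta,\eta)=\sigma(\phi(\zeta),\phi(\eta))$$
vanish, as distributions on $P\times\{\zeta\ne\eta\}$. Since $\sigma$ is continuous, they vanish on $\{\zeta\ne\eta\}$ for each fixed $\phi$.

Hence
$$\sigma_\phi(\zeta,\eta)+\sigma_\phi(\zeta',\eta')=\sigma_\phi(\zeta,\eta')+\sigma_\phi(\zeta',\eta)$$
whenever there are disjoint arcs from $\zeta$ to $\zeta'$ and from $\eta$ to $\eta'$. This covers any four distinct points and, by continuity, any four points. Take $\eta=\zeta$ and $\eta'=\zeta'$. As $\sigma$ is symmetric and vanishes on the diagonal, we get $\sigma_\phi\equiv0$. By density $\sigma\equiv0$. Necessarily $A\ne0$, so $\rho$ is a multiple of $d^K_M$. \qed
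\vspace{2mm}

\noindent{\bf Proof of Theorem \ref{mai2}:} Apply Theorem \ref{mai1} to $\rho(x,y)=d^K_{\Omega_2}(f(x),f(y))$. It shows that $f$ multiplies distances by a constant $c>0$. In particular $f$ is injective, $n_2\ge2$, and geodesics are mapped onto geodesics. If $\phi$ is a complex geodesic of $\Omega_1$, then $f\circ\phi\circ\kappa^{-1}$ is a totally geodesic disc. So $c\ge1$ by Proposition \ref{schwarz}.

By a theorem of Balogh and Bonk \cite{bb}, a $C^2$ strongly pseudoconvex domain of dimension at least two is Gromov hyperbolic, and its Gromov boundary is its Euclidean boundary. Moreover $e^{-(p|q)}$ is comparable to the Carnot--Carath\'eodory distance $d_H(p,q)$, where $(p|q)$ is the Gromov product of two boundary points. The map $f$ multiplies Gromov products by $c$. It therefore induces a boundary map with
$$C^{-1}d_H(p,q)^c\le d_H(f(p),f(q))\le C\,d_H(p,q)^c .$$
Join $p\ne q$ by a horizontal curve of finite length and divide it into $m$ equal parts. We obtain $0<d_H(f(p),f(q))\le C'm^{1-c}$ for every $m$, so $c\le1$. Thus $f$ is an isometric embedding, and Theorem \ref{known}(iv) applies. \qed

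\section{Proof of Theorem \ref{mai3} and of Theorem \ref{mai4}}
\noindent{\bf Proof of Theorem \ref{mai3}:} Both spaces are straight. Since two points determine a geodesic, $f^{-1}$ also maps every geodesic onto a geodesic. Given $x,y\in M$, take a complex geodesic $\phi$ through them. By Lemma \ref{auto}, $f\circ\phi\circ\kappa^{-1}$ is a totally geodesic disc. Proposition \ref{schwarz} gives $d^K_N(f(x),f(y))\ge d^K_M(x,y)$. The same argument applies to $f^{-1}$. So $f$ is an isometry, and we conclude by Theorem \ref{known}(iv). \qed
\vspace{2mm}

For Theorem \ref{mai4} we must know that there are enough rigid geodesics to control the distance. The argument is the extremal aiming procedure of Krasovskii, from the theory of differential games.

\begin{lemma}\label{aim}
Let $F$ be a continuous map from a convex domain $\Omega$ to a metric space. If $F$ is $1$-Lipschitz on every rigid geodesic, then $F$ is $1$-Lipschitz.
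\end{lemma}

\noindent{\bf Proof:} Let $T>d^K_\Omega(x,y)$, and choose a smooth curve $c:[0,T]\to\Omega$ from $x$ to $y$ with $K_\Omega(c,c')<1$. For a large integer $m$ put $h=T/m$ and $x_0=x$. Suppose that $x_j$ has been defined and that $\delta_j=x_j-c(jh)$ is so small that $K_\Omega(x_j,c'(jh))\le1$. Then there is an extreme point $w$ of the closed unit ball of $K_\Omega(x_j,\cdot)$ such that the Euclidean scalar product of $\delta_j$ and $w-c'(jh)$ is at most $0$.

By Lemma \ref{extreme} a complex geodesic $\phi$ with $\phi(0)=x_j$ and $\phi'(0)=w$ is rigid. Put $x_{j+1}=\phi(\tanh h)$. Then
$$\delta_{j+1}=\delta_j+h(w-c'(jh))+O(h^2),\qquad|\delta_{j+1}|^2\le|\delta_j|^2+Ch^2 .$$
Hence $|\delta_j|^2\le CTh$, and for large $m$ the construction continues up to $j=m$. The distance from $F(x)$ to $F(x_m)$ is at most $T$, and $x_m\to y$ as $m\to\infty$. \qed
\vspace{2mm}

\noindent{\bf Proof of Theorem \ref{mai4}:} Write $f:\Omega_1\to\Omega_2$, and let $\gamma$ be a rigid geodesic of $\Omega_1$. For $x\ne z$ on $\gamma$, the points between $f(x)$ and $f(z)$ form the image of the segment of $\gamma$ from $x$ to $z$. This image is an arc. It contains the segment from $f(x)$ to $f(z)$ in a complex geodesic through these points, so it coincides with that segment. By Lemma \ref{extreme} the complex geodesic is rigid.

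Enlarging the segment of $\gamma$ and using Lemma \ref{compact}(a), we see that $f(\gamma)$ is contained in a rigid geodesic $\gamma'$. In the same way $f^{-1}(\gamma')$ is contained in a rigid geodesic, which can only be $\gamma$. Thus $f$ and $f^{-1}$ map rigid geodesics onto rigid geodesics.

Consequently $f\circ\phi\circ\kappa^{-1}$ is a totally geodesic disc for every rigid complex geodesic $\phi$ of $\Omega_1$. By Proposition \ref{schwarz}, $f^{-1}$ is $1$-Lipschitz on every rigid geodesic of $\Omega_2$. By Lemma \ref{aim} it is $1$-Lipschitz. The same is true of $f$, which is therefore an isometry. \qed

\begin{thebibliography}{99}
\bibitem{aba} M. Abate, \emph{Iteration theory of holomorphic maps on taut manifolds}, Mediterranean Press, Rende, 1989.
\bibitem{alv} J.C. \'Alvarez Paiva, \emph{Symplectic geometry and Hilbert's fourth problem}, J. Differential Geom. 69 (2005), 353--378.
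\bibitem{ant} S.M. Antonakoudis, \emph{Isometric disks are holomorphic}, Invent. Math. 207 (2017), 1289--1299; arXiv:1510.07335.
\bibitem{bb} Z.M. Balogh, M. Bonk, \emph{Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains}, Comment. Math. Helv. 75 (2000), 504--533.
\bibitem{chl} C.-H. Chang, M.C. Hu, H.-P. Lee, \emph{Extremal analytic discs with prescribed boundary data}, Trans. Amer. Math. Soc. 310 (1988), 355--369.
\bibitem{cha} A. Chavan, \emph{Rigidity of Kobayashi isometries of a class of 2-dimensional Lempert manifolds}, arXiv:2509.05480.
\bibitem{dou} J. Douglas, \emph{Solution of the inverse problem of the calculus of variations}, Trans. Amer. Math. Soc. 50 (1941), 71--128.
\bibitem{edi} A. Edigarian, \emph{Isometries of the diamond}, arXiv:2608.08364.
\bibitem{for} G. Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. 155 (2002), 1--103.
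\bibitem{gl} F.P. Gardiner, N. Lakic, \emph{Quasiconformal Teichm\"uller theory}, Amer. Math. Soc., Providence, 2000.
\bibitem{gs} H. Gaussier, H. Seshadri, \emph{Totally geodesic discs in strongly convex domains}, Math. Z. 274 (2013), 185--197.
\bibitem{hat} O. Hatori, \emph{Local-to-global isometries on bounded symmetric domains and JB-cones via generalized gyrovector spaces}, arXiv:2609.13620.
\bibitem{jp} M. Jarnicki, P. Pflug, \emph{Separately analytic functions}, European Math. Soc., Z\"urich, 2011.
\bibitem{kms} S. Kerckhoff, H. Masur, J. Smillie, \emph{Ergodicity of billiard flows and quadratic differentials}, Ann. of Math. 124 (1986), 293--311.
\bibitem{kob} S. Kobayashi, \emph{Hyperbolic complex spaces}, Springer, Berlin, 1998.
\bibitem{lem1} L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981), 427--474.
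\bibitem{lem2} L. Lempert, \emph{Intrinsic distances and holomorphic retracts}, Complex analysis and applications '81, Bulgarian Acad. Sci., Sofia, 1984, 341--364.
\bibitem{ls} L. Lempert, R. Sz\H{o}ke, \emph{Global solutions of the homogeneous complex Monge--Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds}, Math. Ann. 290 (1991), 689--712.
\bibitem{mat} V.S. Matveev, \emph{Hyperbolic manifolds are geodesically rigid}, Invent. Math. 151 (2003), 579--609.
\bibitem{pog} A.V. Pogorelov, \emph{Hilbert's fourth problem}, Winston, Washington, 1979.
\bibitem{roy} H.L. Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, Ann. of Math. Studies 66 (1971), 369--383.
\bibitem{sin} N.S. Sinjukov, \emph{On geodesic mappings of Riemannian spaces onto symmetric Riemannian spaces}, Dokl. Akad. Nauk SSSR 98 (1954), 21--23.
\bibitem{ste} E.M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.
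\bibitem{tan} D. Tan, \emph{Totally geodesic homeomorphisms between Teichm\"uller spaces}, Ann. Acad. Sci. Fenn. Math. 45 (2020).
\bibitem{vee} W.A. Veech, \emph{Moduli spaces of quadratic differentials}, J. Anal. Math. 55 (1990), 117--171.
\end{thebibliography}

\end{document}
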